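\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}

\title{A lower bound of $3n/8$ on the order of the largest induced linear forest in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a planar graph of order $n$, other than $K_4$, always contains an induced linear forest of order at least $\frac{3n+5}{8}$. This improves the bound $\frac n3$, which follows from a theorem of Poh from 1990, towards the bound $\frac{4n}{9}$ conjectured by Chappell.
\end{abstract}

\section{Introduction}
Graphs are finite and simple, and planar graphs come with a fixed embedding in the sphere.

How large an induced forest must a planar graph of order $n$ contain? Borodin's acyclic colouring theorem~\cite{Borodin} guarantees $\frac{2n}{5}$ vertices. The value $\frac n2$, conjectured by Albertson and Berman~\cite{AB}, was refuted in 2026 by Jung~\cite{Jung} and by Makarov~\cite{Makarov}. Cames van Batenburg, Goedgebeur and Jooken~\cite{CGJ} then lowered the upper bound to $\frac{25n}{52}$.

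We study the same question for \emph{linear forests}, that is, disjoint unions of paths. Here Chappell's conjecture (see~\cite{Pelsmajer}) predicts $\frac{4n}{9}$ vertices, and no larger constant is possible. It has been verified for outerplanar graphs by Pelsmajer~\cite{Pelsmajer}, for graphs of treewidth at most three by Chappell and Pelsmajer~\cite{CP}, and for triangle-free planar graphs by Dross, Montassier and Pinlou~\cite{DMP}, who obtained $\frac{5n+8}{11}$ vertices. Its extension to forests of maximum degree $d$ is false for $d\ge7$~\cite{CGJ}.

Much less is known for arbitrary planar graphs. Poh~\cite{Poh} and Goddard~\cite{Goddard} showed that they split into three induced linear forests, which gives $\frac n3$. This is the bound recorded in~\cite{DMP} and by D'Elia and Frati~\cite{DF}. We know of no better published bound, even if cycles are allowed as components, in which case $\frac n3$ goes back to Cowen, Cowen and Woodall~\cite{CCW}.

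Our result holds with no restriction on triangles, degrees or treewidth.

\begin{theo}\label{main}
If $G\ne K_4$ is a planar graph of order $n\ge1$, then $G$ has an induced linear forest of order at least $\frac{3n+5}{8}$.
\end{theo}

Since two vertices of $K_4$ induce a path, we get:

\begin{cor}
Every non-empty planar graph has an induced linear forest on more than three eighths of its vertices.
\end{cor}

Chappell's conjecture itself remains open.

The proof does not use a minimal counter-example. We choose a set $X$ that induces a triangle-free graph of maximum degree at most $2$ and maximises $3|X|-e(X)$, where $e(X)$ counts the edges inside $X$. Extremal choices of this kind are classical; see Lov\'asz~\cite{Lovasz} and Favaron~\cite{Favaron}. By the Four Colour Theorem~\cite{AH,RSST} the maximum exceeds $n$, so $X$ is large if it spans many edges. By Euler's formula, $X$ is also large if few vertices have at most three neighbours in $X$. Such vertices can be numerous only around isolated vertices of $X$, and there we can trade one vertex for two. A discharging argument combines these three facts.

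\section{Proof of Theorem~\ref{main}}
The theorem is immediate for $n\le4$. Adding edges does not create induced linear forests, so we assume that $G=(V,E)$ is a triangulation with $n\ge5$. A cycle \emph{separates} two vertices if they lie strictly on different sides of it. A triangle is \emph{separating} if it does not bound a face.

For $Y\subseteq V$, we write $Y+v$ and $Y-v$ for adding and removing a vertex. Let $e(Y)$ be the number of edges of $G[Y]$, and let
\[f(Y)=3|Y|-e(Y).\]
Adding a vertex with $j$ neighbours in $Y$ changes $f$ by $3-j$. Deleting a vertex of degree $j$ in $G[Y]$ changes $f$ by $j-3$.

We call $Y$ \emph{admissible} if $G[Y]$ is triangle-free and has maximum degree at most $2$. We then denote by $c(Y)$ the number of cycles of $G[Y]$. Fix an admissible set $X$ according to the following criteria, in order of priority:
\begin{itemize}
\item[(X1)] $f(X)$ is maximum;
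\item[(X2)] $|X|-c(X)$ is maximum;
\item[(X3)] $c(X)$ is minimum;
\item[(X4)] $G[X]$ has as few isolated vertices as possible;
\item[(X5)] as few edges of $G[X]$ as possible lie in separating triangles of $G$.
\end{itemize}
A cycle is \emph{new} if it is not a cycle of $G[X]$.

\begin{obs}\label{opt}
The following hold.
\begin{itemize}
\item[(a)] If $G[Y]$ is triangle-free, then $f(Y)\le f(X)$.
\item[(b)] $f(X)\ge n+1$.
\item[(c)] Let $Y$ be admissible, with $f(Y)\ge f(X)$ and no new cycle. Then $|Y|\le|X|$. If moreover $c(Y)=c(X)-i$ with $i\ge1$, then $|Y|\le|X|-i-1$.
\end{itemize}
\end{obs}

\begin{proof}
For (a), delete vertices of degree at least $3$ one at a time. This never decreases $f$. For (b), take a proper $4$-colouring of $G$. The six unions of two colour classes induce triangle-free graphs, and their values of $f$ sum to $9n-(3n-6)$. Part (c) follows from (X1)--(X3).
\end{proof}

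Two vertices outside $Y$ are \emph{linked in $Y$} if some component of $G[Y]$ contains a neighbour of each. They are \emph{doubly linked in $Y$} if two distinct components do.

\begin{obs}\label{cross}
Let $u_1,u_2,u_3,u_4$ be neighbours of a vertex $a$, in this cyclic order, and let $Y$ avoid these five vertices. If $u_2,u_4$ are adjacent or linked in $Y$, then $u_1,u_3$ are neither adjacent nor doubly linked in $Y$. If $y\in Y$ is adjacent to $u_1,u_3$ and $y'\in Y$ is adjacent to $u_2,u_4$, then $y=y'$.
\end{obs}

Indeed, in $G-a$, every path from $u_1$ to $u_3$ meets every path from $u_2$ to $u_4$.

A \emph{path of $X$} is a component of $G[X]$ that is a path on at least two vertices. A vertex of $X$ is \emph{isolated} if it has degree $0$ in $G[X]$, and an \emph{end} if it has degree $1$. A vertex of degree $2$ is \emph{inner} if it lies on a path of $X$, and \emph{cyclic} otherwise. These four words refer to $G[X]$ throughout.

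Let $S=V\setminus X$. The \emph{anchors} of $v\in S$ are its neighbours in $X$. Their number is $d(v)$, and $v$ is a \emph{$k$-vertex} if $d(v)=k$. We say that a $3$-vertex is:
\begin{itemize}
\item \emph{leaning on $y$} if $y$ is an inner anchor and the other two anchors are non-adjacent;
\item \emph{blocked} if its anchors are an inner vertex and the two vertices of a path of $X$ of order $2$;
\item \emph{free} if its anchors are the two ends of a path of $X$ and a vertex that is not inner;
\item \emph{light} if its anchors lie in three distinct components of $G[X]$, and each is isolated or an end;
\item \emph{circular} if its anchors are pairwise non-adjacent vertices of one cycle of $G[X]$.
\end{itemize}

\begin{lemm}\label{types}
Every vertex of $S$ has at least two anchors. The anchors of a $2$-vertex form a path of $X$. Every $3$-vertex is of one of the five types above.
\end{lemm}

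\begin{proof}
If $d(v)\le2$, then $f(X+v)>f(X)$, so $v$ has two adjacent anchors. If one of them, say $a$, has degree $2$ in $G[X]$, then $X+v-a$ contradicts Observation~\ref{opt}(a). Now let $d(v)=3$.

Suppose that $v$ has an anchor $y$ on a cycle $C$ of $G[X]$. Among the anchors of degree $2$ in $G[X]$, take a maximal independent set $Z$ containing $y$. The set $Y=(X+v)\setminus Z$ induces a graph of maximum degree at most $2$, and $f(Y)=f(X)$.
\begin{itemize}
\item Suppose $|Z|\ge2$. Then $Y$ has no new cycle. By Observation~\ref{opt}(c), $|Z|=3$ and no cycle of $G[X]$ other than $C$ meets $Z$. So $v$ is leaning or circular.
\item Suppose $|Z|=1$. By Observation~\ref{opt}(c), $Y$ has a new cycle. So the other anchors $z,z'$ are the extremities of a path component of $G[X-y]$. If this component is $C-y$, then choosing $Z=\{z,z'\}$ contradicts the previous case. Hence $v$ is free.
\end{itemize}

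Now $v$ has no cyclic anchor. If it has no inner anchor, it is free or light. Suppose it has an inner anchor $y$ and is not leaning. Then its other anchors $a,b$ are adjacent. If $a$ is inner, then $y$ and $b$ are adjacent, so $b$ is inner, so $a$ and $y$ are adjacent. This is a triangle in $G[X]$. By symmetry, both $a$ and $b$ are ends, and $v$ is blocked.
\end{proof}

Let $P$ be a path of $X$. The \emph{closers} of $P$ are the $2$-vertices, blocked vertices and free vertices adjacent to both ends of $P$. The \emph{clients} of an end $a$ of $P$ are the closers of $P$ and the light neighbours of $a$. A client is \emph{plain} if it is light or free. We will often use the fact that the anchors of a client of $a$, other than $a$, lie in distinct components of $G[X]$.

\begin{lemm}\label{link}
Let $a$ be an end.
\begin{itemize}
\item[(a)] No three clients of $a$ are pairwise non-adjacent. A client that is a $2$-vertex is adjacent to all other clients of $a$.
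\item[(b)] Two non-adjacent plain clients of $a$ are doubly linked in $X-a$, or have a common anchor $y\ne a$ that is an end not adjacent to $a$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) Delete $a$ and add an independent set of its clients. No triangle appears. The deletion decreases $f$ by $2$, and each client $v$ increases it by $4-d(v)$. Apply Observation~\ref{opt}(a).

(b) Suppose $u,v$ satisfy neither conclusion. Then $Y=X-a+u+v$ has no new cycle, and $f(Y)=f(X)$. The only vertices of degree at least $3$ in $G[Y]$ are cyclic anchors of $u$ or $v$, and there are at most two of them. Delete vertices of degree at least $3$ one at a time. The resulting admissible set either has $|X|+1$ vertices, or has at least $|X|-1$ vertices and fewer cycles than $X$. Both contradict Observation~\ref{opt}(c).
\end{proof}

\begin{lemm}\label{four}
Suppose an end $a$ has at least four plain clients. Then:
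\begin{itemize}
\item[(a)] they have a common anchor $y\ne a$ that is an end not adjacent to $a$, and two of them can be adjacent only if they are consecutive in their cyclic order around $a$;
\item[(b)] if three of them span exactly one edge $uv$, then $u$ and $v$ have the same third anchor, and it has no neighbour in $X-a-y$;
\item[(c)] there are exactly four of them.
\end{itemize}
\end{lemm}

\begin{proof}
(a) By Lemma~\ref{link}(b) and Observation~\ref{cross}, any four of them have such an anchor $y$. Two quadruples sharing three vertices have the same $y$, as $G$ contains no $K_{3,3}$. The last assertion follows from Observation~\ref{cross}.

(b) Adding the three vertices to $X-a-y$ gives a set $Y$ with $f(Y)=f(X)+1$. So $G[Y]$ has a triangle. This triangle is unique, and is $uvz$ for a common anchor $z$. If $z$ has a neighbour in $X-a-y$, then $Y-z$ contradicts Observation~\ref{opt}(a).

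(c) Otherwise, by (a) and Lemma~\ref{link}(a), they induce a $5$-cycle. By (b), all five have the same third anchor, which gives a $K_{3,3}$.
\end{proof}

\begin{lemm}\label{plain}
If a path $P$ of $X$ has $k$ free closers and $l$ light neighbours, then $3k+l\le9$.
\end{lemm}

\begin{proof}
Let $a,b$ be the ends of $P$. By Lemma~\ref{four}(c), we have $l\le2(4-k)$, which settles the case $k\le1$.

Suppose $k=2$ and $l=4$. Let $u,v$ be the free closers, and $w,w'$ the light neighbours of $a$. These four vertices have a common anchor $y\notin V(P)$. As $b$ is adjacent to $u$ and $v$, Observation~\ref{cross} allows us to assume that their cyclic order around $a$ is $u,v,w,w'$. If $uv\notin E$, then $\{u,v,w\}$ spans exactly the edge $vw$. By Lemma~\ref{four}(b), $w$ is then adjacent to $b$, so it is not light. Hence $uv\in E$. In the same way, a light neighbour $w''$ of $b$ is adjacent to $y$. The paths $P$, $awy$ and $bw''y$ complete a subdivision of $K_5$ on $\{a,b,y,u,v\}$, a contradiction.

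Suppose $k\ge3$. We are done unless an end, say $a$, has four plain clients. Their common anchor $y$ is $b$, as otherwise there is a $K_{3,3}$. So $k=4$ and $ab\notin E$. Name the free closers $u_1,\dots,u_4$ in cyclic order around $a$, with $P$ between $u_4$ and $u_1$. The only possible edges among them are $u_1u_2$, $u_2u_3$ and $u_3u_4$. The first and last are present by Lemma~\ref{link}(a). By Lemma~\ref{four}(b), $u_1,u_2$ share an isolated anchor $z$, and $u_3,u_4$ share an isolated anchor $z'$. By planarity, $z\ne z'$.

The set $X-a-b+u_1+u_4$ is admissible and ties with $X$ in (X1)--(X3). In this set $z$ and $z'$ have a neighbour, and at most one vertex of $P$ has lost all its neighbours. This contradicts (X4).
\end{proof}

Two light vertices are \emph{twins} if they have the same anchors. As $G$ contains no $K_{3,3}$, a vertex has at most one twin.

\begin{lemm}\label{triple}
Let $u,v,w$ be pairwise non-adjacent light neighbours of an isolated vertex $x$. Then two of them are twins, and each anchor of these twins is an end or is adjacent to all of $u,v,w$.
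\end{lemm}

\begin{proof}
Let $Y=X-x+u+v+w$. Then $f(Y)=f(X)$, the graph $G[Y]$ is triangle-free, and each of its new cycles contains two of $u,v,w$. Let $B$ be the set of vertices of degree at least $3$ in $G[Y]$. Each vertex of $B$ is an end adjacent to at least two of $u,v,w$, or an isolated vertex adjacent to all three.

If $B=\emptyset$, then $Y$ is admissible and has at most one new cycle, contradicting (X2). If $B=\{y\}$, then $Y-y$ has no new cycle and contradicts Observation~\ref{opt}(c). So $B$ contains two vertices $y,y'$. We are done if two of $u,v,w$ are adjacent to both.

Otherwise, up to symmetry, $y$ is an end adjacent to $u,v$ only, and $y'$ is an end adjacent to $v,w$ only. By Lemma~\ref{link}(b) at $y$, the vertex $u$ has an anchor in the component of $y'$. Likewise, $w$ has an anchor in the component of $y$. These two components and $x$ form a $K_{3,3}$ minor with $u,v,w$.
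\end{proof}

We next study the vertices with an inner anchor. A face is \emph{empty} if its three vertices are in $S$. For $v\in S$, let $\varphi(v)$ be the number of empty faces that contain $v$ and a light vertex other than $v$.

An \emph{arc} of $v$ is a maximal sequence of consecutive neighbours of $v$ that belong to $S$. It is \emph{light} if all its vertices are light. Two consecutive vertices of an arc form an empty face with $v$. Hence an arc with $r$ light vertices contributes at least $r$ to $\varphi(v)$ if it is not light, and $r-1$ if it is light. An arc next to an inner anchor is not light. This gives:

\begin{obs}\label{arcs}
If $v$ has $i$ light arcs, then it has at most $\varphi(v)+i$ light neighbours. If $v$ is leaning or blocked, then $i\le1$. If $v$ is blocked, with inner anchor $y$ and other anchors $a,b$, then at most $\varphi(v)$ light neighbours of $v$ lie on the same side of the triangle $abv$ as $y$.
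\end{obs}

Let $v$ be a blocked closer of a path $ab$, with inner anchor $y$. A \emph{partner} of $v$ is another client of $a$ or $b$ that is not adjacent to $v$. It is a $3$-vertex by Lemma~\ref{link}(a). A partner is \emph{remote} if some triangle containing the edge $ab$ separates it from $y$.

For an inner vertex $y$, let $A(y)$ be the set of its neighbours $v\in S$ with $\varphi(v)\le2$ such that
\begin{itemize}
\item $v$ is leaning on $y$, or
\item $v$ is blocked, and has a remote partner or at least four light partners.
\end{itemize}

\begin{lemm}\label{clique}
For every inner vertex $y$, the set $A(y)$ is a clique. In particular $|A(y)|\le3$.
\end{lemm}

\begin{proof}
Suppose $v,v'\in A(y)$ are non-adjacent. If they are both closers of a path $ab$, then $X+v+v'-y-a$ contradicts Observation~\ref{opt}(a). So assume they are not.

We will choose a partner for each blocked vertex among $v,v'$, so that these partners form an independent set $J$ with $v$ and $v'$. The two partners may coincide. This suffices, for the following reason. We have $f(X\cup J)=f(X)$. Delete $y$, which has degree at least $4$. For each blocked vertex among $v,v'$, also delete an end of its path adjacent to its partner; this end has degree at least $3$. The result induces no triangle and contradicts Observation~\ref{opt}(a).

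Let $v$ be a blocked closer of $P=ab$.
\begin{itemize}
\item Suppose a triangle $abt$ separates a partner $w$ of $v$ from $y$. Then $v'\ne t$, so $v'$ is on the side of $y$. If $v'$ is blocked, then its path and its partners are also on that side, since $t$ is neither light nor a closer of that path. So $w$ is adjacent neither to $v'$ nor to a partner of $v'$.
\item Suppose $v$ has four light partners. If $v'$ is leaning, one of them is not adjacent to $v'$ by Observation~\ref{arcs}. If $v'$ is a blocked closer of $P'=a'b'$, they all lie on the same side of $a'b'v'$ as $y$, so two of them are not adjacent to $v'$.
\end{itemize}
The same holds with $v$ and $v'$ exchanged. So the choice can fail only if both are blocked, and two partners $w_1,w_2$ of $v$ are both adjacent to two other vertices $w_1',w_2'$ that are partners of $v'$. Contract $V(P)\cup\{v,y\}$ to a vertex $p$, and $V(P')\cup\{v'\}$ to a vertex $p'$. Then $\{w_1,w_2,p'\}$ and $\{w_1',w_2',p\}$ form a $K_{3,3}$, a contradiction.
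\end{proof}

A set $A(y)$ of size $3$ is called a \emph{bad triangle}.

\begin{lemm}\label{bad}
A bad triangle has an edge on an empty face, or is the neighbourhood of an isolated vertex.
\end{lemm}

\begin{proof}
Let $A(y)=\{u_1,u_2,u_3\}$, and suppose no edge $u_iu_j$ is on an empty face. As $y$ has a neighbour in $X$, one of the three faces of $G[A(y)+y]$ at $y$, say $yu_1u_2$, is not a face of $G$. Inside it there is a face $u_1u_2y'$ of $G$, with $y'\in X-y$. On the side of $u_1u_2u_3$ that avoids $y$, each edge $u_iu_j$ lies on a face $u_iu_jz_{ij}$ with $z_{ij}\in X$. Since $u_1$ and $u_2$ have only three anchors, $z_{13}=z_{12}=z_{23}$. This vertex has neighbourhood $A(y)$.
\end{proof}

We now enlarge $X$. An \emph{exchange} is a triple $(x,u,v)$, where $x$ is isolated and $u,v$ are distinct light neighbours of $x$. Consider a family of $g$ vertex-disjoint exchanges. Let $D$ be the set of their $g$ isolated vertices, and $U$ the set of their $2g$ light vertices. We require that:
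\begin{itemize}
\item $U$ is independent, and each vertex of $U$ has exactly one neighbour in $D$;
\item $X'=(X\setminus D)\cup U$ is admissible and has no new cycle.
\end{itemize}
Fix such a family with $g$ maximum. Deleting one vertex from each cycle of $G[X']$ leaves an induced linear forest $F$, with
\begin{equation}\label{size}
|F|=|X|-c(X)+g.
\end{equation}
We will show that $F$ is large enough.

No two vertices of $U$ are twins, as they would lie on a new $4$-cycle. A light vertex is \emph{live} if it is not in $U$ and has no neighbour in $U$. An isolated vertex has at most two neighbours in $U$, and we call it \emph{untouched} if it has none.

\begin{lemm}\label{touched}
Let $p$ be an isolated vertex.
\begin{itemize}
\item[(a)] If $p$ has two neighbours $u,v\in U$, then each live neighbour $w$ of $p$ is the twin of $u$ or $v$. Moreover, each anchor of $w$ is an end or is adjacent to both $u$ and $v$.
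\item[(b)] If $p$ has exactly one neighbour $u\in U$, then any two non-adjacent live neighbours of $p$ are twins and have no untouched anchor.
\end{itemize}
In both cases, $p$ has at most three live neighbours.
\end{lemm}

\begin{proof}
Part (a) is Lemma~\ref{triple} applied to $u,v,w$, and it gives at most two live neighbours.

In (b), the vertex $u$ has no live twin. Otherwise (a), applied to the neighbour of $u$ in $D$, would give $p$ two neighbours in $U$. Now apply Lemma~\ref{triple} to $u$ and the two live neighbours. Twins adjacent to $p$ are doubly linked in $X-p$, so Observation~\ref{cross} excludes four live neighbours.
\end{proof}

Let $w$ be a live neighbour of an untouched vertex $x$. We call $w$ \emph{usable} if its other two anchors belong to $X'$, have degree at most $1$ in $G[X']$, and lie in distinct components of $G[X']$. Otherwise $w$ is \emph{stuck}. This does not depend on the choice of $x$.

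\begin{lemm}\label{stuck}
An untouched vertex $x$ has at most three usable neighbours. If $w$ is a stuck neighbour of $x$, then its other two anchors are either
\begin{itemize}
\item[(i)] two ends that are anchors of a same vertex $u\in U$, or
\item[(ii)] the extremities of a path component $Q$ of $G[X']$ that meets $U$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $u,v$ be non-adjacent usable neighbours of $x$. By Observation~\ref{cross}, it is enough to show that they are doubly linked in $X'-x$. By maximality of $g$, the graph $G[X'-x+u+v]$ has a new cycle or a vertex $y$ of degree $3$. A new cycle gives the conclusion directly. Otherwise, $y$ is a common anchor of degree $1$ in $G[X']$. By Lemma~\ref{touched}(b), $y$ is not isolated, so it is an end. By Lemma~\ref{link}(b) at $y$, the third anchors of $u$ and $v$ lie in a same component of $G[X]$. So again $u,v$ are doubly linked in $X'-x$.

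A stuck neighbour $w$ of $x$ has no twin in $U$. By Lemma~\ref{touched}(a), none of its isolated anchors has two neighbours in $U$. In particular, all its anchors are in $X'$. If one of them, say $y$, has degree $2$ in $G[X']$, then $y$ is an end adjacent to some $u\in U$. As $w$ has no neighbour in $D$, the vertices $u,w$ are not doubly linked in $X-y$, and Lemma~\ref{link}(b) gives (i). Otherwise (ii) holds.
\end{proof}

We say that $w$ is \emph{stuck at $u$} or \emph{stuck at $Q$} accordingly. In both cases, $x$ is its only untouched anchor.

We are ready for the discharging. The initial charges are as follows:
\begin{itemize}
\item $d(v)-4$ for each $v\in S$, and $1$ for each empty face;
\item $1$ for each isolated vertex, $2$ for each inner vertex, and $3$ for each path of $X$;
\item $2k-8$ for each cycle of length $k$ in $G[X]$;
\item $8$ for each of the $g$ exchanges.
\end{itemize}
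The \emph{deficit} of a vertex is the amount it currently lacks to have non-negative charge. An edge is \emph{special} if it belongs to a bad triangle, or joins two $2$-vertices with the same anchors. A blocked vertex $v$ is \emph{poor} if $\varphi(v)\le2$ and $v$ is in no set $A(y)$. So a poor vertex has no remote partner, and at most three light partners. A closer is \emph{dependent} if it is a $2$-vertex, is free, or is poor.

We apply the following rules in order.
\begin{itemize}
\item[(R1)] An empty face with exactly one special edge gives $\frac12$ to each vertex of this edge. Any other empty face gives $\frac13$ to each of its vertices.
\item[(R2)] Each path of $X$ gives $\frac13$ to each of its light neighbours. It then brings the charge of each of its dependent closers to exactly $0$, collecting any surplus.
\item[(R3)] Each cycle of $G[X]$ gives $1$ to each of its circular neighbours.
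\item[(R4)] An untouched vertex gives $\frac13$ to each usable neighbour. Any other isolated vertex outside $D$ gives $\frac13$ to each live neighbour. An isolated vertex whose neighbourhood is a bad triangle gives $\frac13$ to each neighbour.
\item[(R5)] A vertex lying in exactly one set $A(y)$ receives its deficit from $y$. A vertex lying in several sets $A(y)$ receives half of its deficit from each such $y$.
\item[(R6)] For each of the $g$ exchanges $(x,u,v)$, the charges of the exchange and of $x$ are shared equally between $u$ and $v$, which thus receive $\frac92$ each. An isolated vertex with exactly one neighbour in $U$ gives it all its remaining charge.
\item[(R7)] Each $u\in U$ pays the deficits of its light neighbours, of its live twin if any, and of the vertices stuck at $u$. The deficit of a vertex stuck at a path $Q$ is paid half by the first and half by the last vertex of $U$ on $Q$.
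\end{itemize}

No special edge contains a light vertex. So (R1) gives at least $\varphi(v)/3$ to every $v\in S$. By Lemmas~\ref{touched} and~\ref{stuck}, no isolated vertex gives more than $1$ in (R4).

\begin{lemm}\label{inner}
Inner vertices and cycles of $G[X]$ end with non-negative charge.
\end{lemm}

\begin{proof}
Let a cycle of length $k$ have $r$ circular neighbours. The cycle and its edges to these neighbours form a triangle-free planar graph. So $k+3r\le2(k+r)-4$, and $r\le k-4\le2k-8$.

Let $y$ be an inner vertex. Each vertex of $A(y)$ has deficit at most $1$, so we may assume that $A(y)=\{u_1,u_2,u_3\}$. We are done if $A(y)$ bounds a face or is the neighbourhood of an isolated vertex. Otherwise, by Lemma~\ref{bad}, we may assume there is an empty face $u_1u_2s$ with $s\ne u_3$. If $u_1u_2$ is its only special edge, then $y$ pays at most $\frac12+\frac12+1$. If not, then $u_1s$, say, belongs to another bad triangle, and $y$ pays at most $\frac12\cdot\frac23+\frac23+1=2$.
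\end{proof}

\begin{lemm}\label{paths}
Every path $P$ of $X$ ends with non-negative charge.
\end{lemm}

\begin{proof}
Let $l$ be the number of light neighbours of $P$. The path pays $l/3$ to them, and at most $4-d(u)-\varphi(u)/3$ to each dependent closer $u$. If all its dependent closers are free, we apply Lemma~\ref{plain}. So assume that $P=ab$, and that some closer $u$ is poor or is a $2$-vertex. We take $u$ to be a $2$-vertex if possible.

We first show the following.
\begin{quote}
$(*)$ No triangle containing $ab$ separates two clients of $a$, each of which is light or dependent.
\end{quote}
Two such clients would be non-adjacent, and hence $3$-vertices. If one were poor, the other would be a remote partner. So both are plain. Lemma~\ref{link}(b) then joins them by a path whose internal vertices are in $X-a-b$. This path avoids the triangle, which proves $(*)$.

Among any three common neighbours of $a$ and $b$, one forms with $ab$ a triangle separating the other two. So $P$ has at most two dependent closers.

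Suppose first that $u$ is the only one.
\begin{itemize}
\item Suppose $u$ is a $2$-vertex. It has at most two arcs, and is adjacent to all light neighbours of $P$. So $l\le\varphi(u)+2$, and $P$ pays at most $2+\frac23$.
\item Suppose $u$ is poor. Let $j$ be the number of ends of $P$ with four light neighbours, so that $l\le6+j$. By Lemmas~\ref{link}(a) and~\ref{four}(a), $u$ is adjacent to at least two light neighbours of each such end. By Observation~\ref{arcs}, $\varphi(u)\ge2j-1$, and hence $\varphi(u)\ge j$. So $P$ pays at most $1+2$.
\end{itemize}

Now $P$ has a second dependent closer $v$. We claim that $u$ has no light arc. Such an arc would run from $a$ to $b$, and would consist of all the neighbours of $u$ on one side of $abu$. By $(*)$, $v$ is on that side, so it is not adjacent to $u$. Then $u$ is poor and its inner anchor is on the other side. Thus $v$ is a remote partner, a contradiction. Hence $u$ has at most $\varphi(u)$ light neighbours.
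\begin{itemize}
\item Suppose $u$ is poor. Then $v$ is a $3$-vertex and $l\le\varphi(u)+3$. So $P$ pays at most $1+1+1$.
\item Suppose $u$ is a $2$-vertex and $v$ is a $3$-vertex. Then $l\le\varphi(u)$, and $P$ pays at most $2+1$.
\item Suppose both are $2$-vertices, so that $\{a,b,u,v\}$ is a clique. If no empty face contains $uv$, then $auv$ and $buv$ are faces, and $uv$ lies in no separating triangle. As $n\ge5$, the edge $ab$ does lie in one, so $X-a-b+u+v$ contradicts (X5). Hence some empty face contains $uv$. Its only special edge is $uv$, so it gives a total of $1$ to $u$ and $v$.

Each light neighbour $w$ of $P$ is adjacent to $u$ and $v$. It lies on an empty face containing exactly one of them. Indeed, if $w$ is adjacent to $a$, say, and there is no such face, then $wau$, $wuv$ and $wva$ are faces, and $w$ has only one anchor. The light neighbours of $P$ are pairwise non-adjacent, since two adjacent ones would form a $K_5$ minor with $u$, $v$ and $P$. So these $l$ faces are distinct, and $P$ pays at most $\frac l3+4-1-\frac l3=3$.\qedhere
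\end{itemize}
\end{proof}

\begin{lemm}\label{lights}
Every vertex of $S$ ends with non-negative charge.
\end{lemm}

\begin{proof}
For vertices that are not light, this follows from Lemma~\ref{types} and rules (R1), (R2), (R3) and (R5).

A live vertex receives $\frac13$ for each anchor by (R2) and (R4), with two exceptions. One is an anchor in $D$, in which case the vertex is the twin of a vertex of $U$. The other is the untouched anchor of a stuck vertex. So a live vertex is left with a deficit of at most $\frac13$, which (R7) pays. The same rule pays for the light neighbours of $U$.

It remains to show that $\frac92$ is enough for each $u\in U$. Let $j\in\{0,1,2\}$ be the number of ends among the anchors of $u$. We bound three costs.

\emph{The vertex $u$ and its light neighbours.} Let $s_1,\dots,s_r$ be one of the three arcs of $u$. A light vertex $s_i$ receives $\frac13$ from each empty face containing $us_i$. If $i<r$, then $u$ also receives $\frac13$ from $us_is_{i+1}$, which we deduct from the cost of $s_i$. The net cost of $s_i$ is thus at most $0$ for $1<i<r$. If $r>1$, it is at most $\frac13$ for $s_1$ and at most $\frac23$ for $s_r$. So every arc costs at most $1$.

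If the arc is next to an end, orient it so that $s_r$ is adjacent to that end. Then $s_r$ is not light or receives $\frac13$ from (R2), so the arc costs at most $\frac23$. Finally, $u$ itself costs $1-\frac j3$. The total is at most $4$, $3$ and $\frac73$ for $j=0$, $1$ and $2$ respectively.

\emph{The live twin of $u$ and the vertices stuck at $u$.} If $j=0$, there are none. Indeed, by Lemma~\ref{touched}(a), a live twin would force $u$ to be a twin of the other light vertex of its exchange. If $j=1$, there is at most the twin. If $j=2$, all these vertices are adjacent to both ends among the anchors of $u$, and not to $u$. They are pairwise adjacent by Lemma~\ref{link}(a), so there are at most two by Lemma~\ref{four}(a). In all cases the cost is at most $\frac j3$.

\emph{The vertices stuck at the component $Q$ of $G[X']$ containing $u$.} If an extremity of $Q$ is an isolated vertex of $X$, they are pairwise adjacent by Lemma~\ref{touched}(b). There are then at most two, since three would form a $K_5$ minor with $Q$. Otherwise there are at most four, by Lemma~\ref{four}(c).

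We add up these costs.
\begin{itemize}
\item Suppose $j=2$. The total is at most $\frac73+\frac23+\frac43<\frac92$.
\item Suppose $j=1$. Either $Q$ has an isolated extremity, or it contains another vertex of $U$. So the total is at most $3+\frac13+\frac23<\frac92$.
\item Suppose $j=0$. If $u$ is the first or last vertex of $U$ on $Q$, then $Q$ has an isolated extremity. So the total is at most $4+\frac13$, unless $Q=puq$ and two vertices $w,w'$ are stuck at $Q$.
\end{itemize}

In this last case the total is at most $4+\frac23$, and it is enough to save $\frac13$. If $p$ or $q$ has only two live neighbours, it gives $\frac13$ to $u$ by (R6). So let $s$ and $t$ be third live neighbours of $p$ and $q$ respectively. By Lemma~\ref{touched}(b), both are adjacent to $w$ and $w'$. As $G$ has no $K_5$ minor, $sq,tp\notin E$, and in particular $s\ne t$.

Suppose $\varphi(w)=0$. Then the three arcs of $w$ are the single vertices $w'$, $s$ and $t$. The arc between $p$ and $q$ is adjacent to both, so it is $w'$. Hence the triangle $ww's$ separates $p$ from $q$, contradicting the existence of the path $puq$. So $w$ receives $\frac13$ from (R1), and needs nothing from $u$.
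\end{proof}

We have shown that all final charges are non-negative. Let us compute their sum. Let $T$ be the number of empty faces. By Euler's formula, $G$ has $2n-4$ faces. No face has all its vertices in $X$, so each non-empty face has exactly two edges between $X$ and $S$. Therefore $\sum_{v\in S}d(v)=2n-4-T$.

A path of $X$ of order $k$, together with its inner vertices, starts with charge $2k-1$. So the components of $G[X]$ start with a total charge of $|X|+e(X)-8c(X)$. Using~\eqref{size} and Observation~\ref{opt}(b), we obtain
\begin{align*}
0&\le (2n-4)-4(n-|X|)+|X|+e(X)-8c(X)+8g\\
 &=8|F|-f(X)-2n-4\\
 &\le 8|F|-3n-5.
\end{align*}
Thus $|F|\ge\frac{3n+5}{8}$, and Theorem~\ref{main} is proved.

\end{document}
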